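\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\Will}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\Mob}{\textnormal{M\"ob}(\Sph^3)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of global existence and full convergence of the
M\"obius-invariant Willmore flow near the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Jakob's theorem that the M\"obius-invariant
Willmore flow in $\Sph^3$, started near a conformal image of the Clifford
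torus, exists globally and converges exponentially fast to another such
image. We observe the flow from a moving M\"obius frame whose velocity is an
explicit linear function of eight Fourier coefficients of the surface. In
this frame the Clifford torus is strictly stable. One application of the
implicit function theorem then yields global existence, smoothness and decay
of all derivatives. The initial immersion only has to be close in $C^2$.
\end{abstract}

\noindent MSC-codes: 35B35, 35K30, 53C42, 53E40

\section{Introduction and main results}

The M\"obius-invariant Willmore flow (MIWF) moves umbilic-free immersions
$F_t$ of a smooth compact torus $\Sigma$ into $\Sph^3\subset\R^4$ by the law
\begin{equation}\label{MIWF}
\partial_tF_t=V(F_t),\qquad
V(f):=-\frac{\Delta_fH+|A^0|^2H}{2\,|A^0|^4}\,\nu
=-\frac{\nabla_{L^2}\Will(f)}{|A^0|^4}.
\end{equation}
Here $\nu$ is a unit normal of $f$ in $\Sph^3$, $H$ and $A^0$ are the trace
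and the tracefree part of the second fundamental form $A$, $\Delta_f$ is the
Laplace--Beltrami operator of the induced metric, and
$\Will(f)=\int_\Sigma(1+\frac14H^2)\,d\mu=\frac12\int_\Sigma|A^0|^2\,d\mu$ is
the Willmore energy. The velocity $V$ commutes with reparametrizations, and
also with the group $\Mob$ of conformal diffeomorphisms:
\begin{equation}\label{covariance}
V(M\circ f)=dM(V(f))\qquad\text{for }M\in\Mob.
\end{equation}
Indeed, if $M$ stretches lengths by the factor $\kappa$, it multiplies $d\mu$
by $\kappa^2$ and $|A^0|^2$ by $\kappa^{-2}$. So $\Will$ is invariant and
$\nabla_{L^2}\Will(M\circ f)=\kappa^{-4}dM(\nabla_{L^2}\Will(f))$, and the
weight $|A^0|^{-4}$ cancels the factor $\kappa^{-4}$.

Jakob showed in \cite[Theorem 1]{Jakob.short} that a smooth umbilic-free
immersion is the initial value of a unique smooth short-time solution of
\eqref{MIWF}, its flow line. (The result is stated in Euclidean space and
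passes to $\Sph^3$ by stereographic projection.) In
\cite[Theorem 1.1]{Jakob.global} he proved that flow lines starting near a
conformal image of the Clifford torus
$\CC=\frac1{\sqrt2}(\Sph^1\times\Sph^1)$ are global and converge. We reprove
this theorem in the following slightly stronger form.

\begin{theorem}[Full Convergence Theorem]\label{main}
Let $\Sigma$ be a smooth compact torus, $M\in\Mob$,
$F^*:\Sigma\to M(\CC)$ a smooth diffeomorphism, and $\omega\in(0,1)$. Then
$F^*$ has a neighborhood $W$ in $C^2(\Sigma,\R^4)$ with the following
property. For every smooth immersion $F_0:\Sigma\to\Sph^3$ in $W$, the flow
line $\{F_t\}$ of the MIWF starting in $F_0$ exists for all $t\ge0$, and there
are $M_\infty\in\Mob$ and a smooth diffeomorphism
$F_\infty:\Sigma\to M_\infty(\CC)$ such that
\[
\|F_t-F_\infty\|_{C^k(\Sigma,\R^4)}\le C_k\,e^{-\omega t}
\qquad\text{for all }t\ge0\text{ and }k\in\mathbb N .
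\]
The constants $C_k$ may depend on $F_0$.
\end{theorem}

In \cite{Jakob.global}, $W$ is a neighborhood in the little H\"older space
$h^{2+\beta}$, $0<\beta<1$, it depends on $k$, and convergence holds up to
reparametrization. Since $h^{2+\beta}$ embeds continuously into $C^2$,
Theorem \ref{main} contains that statement. The further results of
\cite{Jakob.global}, on perturbations of convergent flow lines and on general
local minimizers of $\Will$, are not treated here.

The difficulty is that the linearization of \eqref{MIWF} at $\CC$ has an
eight-dimensional kernel. By Weiner's computation \cite{Weiner}, the kernel
consists of the normal parts of conformal vector fields. Following Escher,
Mayer and Simonett \cite{EMS,Simonett}, the proof in \cite{Jakob.global}
constructs a semiflow and an attracting center manifold, shows that this
manifold consists of equilibria, and ends with a regularity bootstrap. The
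known way to avoid a center manifold is the generalized principle of
linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}, recently
extended by Matioc and Walker \cite{MW}. It still rests on the well-posedness
theory of quasilinear parabolic problems, a normal form along the manifold of
equilibria and a continuation argument, and convergence in $C^k$ needs a
further step.

We use instead that \eqref{covariance} is a symmetry of the whole flow, and
not only of its equilibria. We may therefore subtract \emph{any}
time-dependent conformal vector field from the velocity, and undo this
afterwards by solving an ordinary differential equation. We subtract a field
whose normal part along $\CC$ is the kernel component of the current surface.
This replaces the linearization $-L$ by $-(L+P)$, where $P$ is the projection
onto $\ker L$, and $L+P\ge1$. What remains is a strictly stable,
translation-invariant equation on a flat torus, which we solve on the whole
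time axis at once. No parabolic theory is quoted in the proof. From
\cite{Jakob.short} we take only uniqueness, in order to call the solution
that we construct \emph{the} flow line.

The ingredients have precedents. Modifying a flow by its symmetries is the
idea of DeTurck's trick \cite{DeTurck} and of the freezing method
\cite{BT,RKML}, and Stannat \cite{Stannat} adjusts the phase of a travelling
wave by a similar feedback. Fixed point arguments with the biharmonic heat
kernel in time-weighted norms were used by Koch and Lamm \cite{KL} and by He
and Zeng \cite{HZ}. Lemma \ref{linear} is a Schauder estimate of the type of
Da Prato and Grisvard \cite{DPG} and Angenent \cite{Angenent}, and deducing
smoothness from translation invariance is a form of Angenent's parameter
trick.

\section{Preparations for the proof of Theorem \ref{main}}

Let $\T=\R^2/2\pi\mathbb Z^2$ and $\Delta=\partial_1^2+\partial_2^2$. Near
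$\CC$ we use the coordinates
\[
X(x,r)=(c\,e^{ix_1},\,s\,e^{ix_2}),\qquad
c=\cos(\tfrac\pi4+r),\quad s=\sin(\tfrac\pi4+r),\qquad
x\in\T,\ |r|<\tfrac\pi4 .
\]
In them $\CC=\{r=0\}$, and the round metric is $c^2dx_1^2+s^2dx_2^2+dr^2$.
For a small function $u$ on $\T$ let $\theta_u(x):=X(x,u(x))$ be its graph,
and let $Ju:=(u,Du,D^2u)$, which takes values in $\R^6$. A vector field
$Z=Z^1\partial_1+Z^2\partial_2+Z^r\partial_r$ along $\theta_u$ splits into a
vertical and a tangential part:
\begin{equation}\label{split}
Z=[Z]\,\partial_r+d\theta_u(Z'),\qquad
[Z]:=Z^r-Z^1\partial_1u-Z^2\partial_2u,\qquad Z':=(Z^1,Z^2).
\end{equation}

\begin{lemma}\label{graph}
If $u$ is smooth and small in $C^2$, then $\theta_u$ is umbilic-free and
\[
[V(\theta_u)]=\sum_{|\gamma|\le4}a_\gamma(Ju)\,\partial^\gamma u,
\qquad\text{where}\quad
-\sum_{|\gamma|\le4}a_\gamma(0)\,\partial^\gamma
=L:=\tfrac12(\Delta+1)(\Delta+2).
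\]
The functions $a_\gamma$ are real analytic near $0\in\R^6$ and do not depend
on $x$.
\end{lemma}

\begin{proof}
Choose $\nu$ on the side of increasing $r$. The ambient metric is analytic in
$r$ and independent of $x$. Hence the induced metric and $\nu$ are analytic
functions of $(u,Du)$, and $A$ and $H$ are affine in $D^2u$ with coefficients
analytic in $(u,Du)$. It follows that $\Delta_{\theta_u}H$ is affine in
$(D^3u,D^4u)$ with coefficients analytic in $Ju$. The same then holds for
$[V(\theta_u)]$, because $|A^0|^2=2$ at $Ju=0$. The term free of
$(D^3u,D^4u)$ vanishes at $Ju=0$, since $\CC$ is minimal. It is therefore a
combination of the components of $Ju$ with analytic coefficients. This gives
the stated form, and $\sum a_\gamma(0)\partial^\gamma$ is the linearization
at $u=0$.

At $u=0$ we have $\nu=\partial_r$, $H=0$, $|A|^2=2$ and
$\Delta_{\theta_0}=2\Delta$. The linearization of $H$ is the Jacobi operator
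$\Delta_{\theta_0}+|A|^2+\operatorname{Ric}(\nu,\nu)=2\Delta+4$. By
\eqref{MIWF}, that of $[V(\theta_u)]$ is
$-\frac18(2\Delta+2)(2\Delta+4)=-L$.
\end{proof}

The operator $L$ multiplies $e^{in\cdot x}$, $n\in\mathbb Z^2$, by
$\frac12(|n|^2-1)(|n|^2-2)$. This number is $0$ for $|n|^2\in\{1,2\}$ and at
least $1$ otherwise. So the $L^2$-projection onto $\ker L$ is
\[
Pu=p+q+m,
\]
where $p$, $q$ and $m$ are the parts of the Fourier series of $u$ with
frequencies $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)$. All eigenvalues
$\lambda_n$ of $L+P$ are at least $1$.

\begin{lemma}\label{conformal}
For every $u$, the vector field
\[
Y_u:=\big(\sqrt2\,s\,p+\sqrt2\,c\,q+m\big)\,\partial_r
-\frac{\sqrt2\,\partial_1p+s\,\partial_1m}{c}\,\partial_1
+\frac{\sqrt2\,\partial_2q+c\,\partial_2m}{s}\,\partial_2
\]
extends to a conformal vector field on $\Sph^3$, and $Y_u^r=Pu$ on $\CC$.
\end{lemma}

\begin{proof}
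For $\eta\in\{\cos x_1,\sin x_1\}$ and $\zeta\in\{\cos x_2,\sin x_2\}$, the
functions $y=c\,\eta$ and $z=s\,\zeta$ are Cartesian coordinates of $\R^4$.
Their gradients on $\Sph^3$,
\[
\nabla y=-s\,\eta\,\partial_r+c^{-1}\eta'\,\partial_1,\qquad
\nabla z=c\,\zeta\,\partial_r+s^{-1}\zeta'\,\partial_2,
\]
are conformal fields, and $y\nabla z-z\nabla y$ generates rotations. Now
$Y_\eta=-\sqrt2\,\nabla y$, $Y_\zeta=\sqrt2\,\nabla z$ and
$Y_{\eta\zeta}=y\nabla z-z\nabla y$, so the first claim follows by linearity.
The second holds because $c=s=1/\sqrt2$ on $\CC$.
\end{proof}

In place of \eqref{MIWF} we shall solve the equation
\begin{equation}\label{gauged}
\partial_tu=[Z_u],\qquad Z_u:=V(\theta_u)-Y_u\circ\theta_u .
\end{equation}
Every term of $[Y_u\circ\theta_u]$ is an analytic function of $(u,Du)$ times
one of $p,q,m$ or their first derivatives. Evaluating these analytic
coefficients at $0$ leaves $Pu$. Together with Lemma \ref{graph}, this shows
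that \eqref{gauged} has the form
\begin{equation}\label{semilinear}
\partial_tu+(L+P)u=N(u),\qquad N(u)=\sum_i b_i(Ju)\,T_iu .
\end{equation}
The sum is finite, each $b_i$ is real analytic near $0$ with $b_i(0)=0$, and
each $T_i$ is either some $\partial^\gamma$ with $|\gamma|\le4$ or convolution
with a trigonometric polynomial.

For integers $j\ge0$ let $\|\cdot\|_j$ and $\|\cdot\|_{j+1/2}$ be the norms of
$C^j(\T)$ and $C^{j,1/2}(\T)$. They satisfy the classical interpolation
inequalities
$\|\varphi\|_{(1-\sigma)\alpha+\sigma\beta}\le
C\|\varphi\|_\alpha^{1-\sigma}\|\varphi\|_\beta^{\sigma}$ for $0<\sigma<1$.
Fix $\omega\in(0,1)$. Let $\EE$ and $\FF$ be the Banach spaces of continuous
functions on $\T\times(0,\infty)$ with finite norms
\[
\|u\|_\EE:=\sup_{t>0}e^{\omega t}\big(\|u(t)\|_2+t^{5/8}\|u(t)\|_{9/2}\big),
\qquad
\|g\|_\FF:=\sup_{t>0}e^{\omega t}\,t^{5/8}\|g(t)\|_{1/2}.
\]
The exponent $\frac58=\frac14(\frac92-2)$ comes from parabolic scaling. Let
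$S_t=e^{-t(L+P)}$ be the operator that multiplies $e^{in\cdot x}$ by
$e^{-\lambda_nt}$.

\begin{lemma}\label{linear}
The formula
$\mathcal S(\varphi,g)(t):=S_t\varphi+\int_0^tS_{t-\tau}\,g(\tau)\,d\tau$
defines a bounded linear map $\mathcal S:C^2(\T)\times\FF\to\EE$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{smoothing}
\|S_t\varphi\|_j\le C\,t^{(\alpha-j)/4}e^{-\omega t}\|\varphi\|_\alpha
\qquad\text{for }t>0,\ \alpha\in\{\tfrac12,2\},\ j\in\{2,4,5\}.
\end{equation}
For $t\ge1$ the Fourier series gives
$\|S_t\varphi\|_5\le Ce^{-t}\|\varphi\|_0$, which suffices as $\omega<1$. For
$t\le1$ write $S_t=e^{-tL}-(1-e^{-t})P$, where $P$ is bounded from $C^0$ to
$C^5$. Regarding $\varphi$ as a periodic function on $\R^2$, we have
$e^{-tL}\varphi=K_t*\varphi$ with
\[
K_t(y)=t^{-1/2}\Phi_t(t^{-1/4}y),\qquad
\widehat{\Phi_t}(\xi)=
\exp\big(-\tfrac12(|\xi|^2-\sqrt t)(|\xi|^2-2\sqrt t)\big).
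\]
The family $\{\Phi_t\}_{t\le1}$ is bounded in the Schwartz space, so
$\int|y|^\sigma|\partial^\gamma K_t|\,dy\le Ct^{(\sigma-|\gamma|)/4}$ for
$\sigma\in\{0,\frac12\}$. If $\alpha=2$, let up to two derivatives fall on
$\varphi$ and the others on $K_t$. If $\alpha=\frac12$, let all of them fall
on $K_t$, and for $\gamma\ne0$ use $\int\partial^\gamma K_t=0$ to replace
$\varphi(x-y)$ by $\varphi(x-y)-\varphi(x)$. This proves \eqref{smoothing}.

Taking $\alpha=2$ and interpolating between $j=4$ and $j=5$, we get
$\|\mathcal S(\varphi,0)\|_\EE\le C\|\varphi\|_2$. Now let $\|g\|_\FF\le1$ and
$v=\mathcal S(0,g)$. By \eqref{smoothing} with $\alpha=\frac12$, the integrand
$w=S_{t-\tau}\,g(\tau)$ satisfies
\[
\|w\|_j\le Ce^{-\omega t}\,\tau^{-5/8}(t-\tau)^{(1-2j)/8},\qquad j=2,4,5 .
\]
The integral $\int_0^t\tau^{-5/8}(t-\tau)^{-3/8}d\tau$ is finite and
independent of $t$. Hence $\|v(t)\|_2\le Ce^{-\omega t}$, and $v$ is
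continuous by dominated convergence. Next, $\|w\|_4\le\|w\|_5$ and
$\|w(\cdot+h)-w\|_4\le C\min\{\|w\|_4,|h|\,\|w\|_5\}$ for $h\in\R^2$.
Therefore
\[
\|v(t)\|_4\le Ce^{-\omega t}I(1),\qquad
\|v(\cdot+h,t)-v(\cdot,t)\|_4\le Ce^{-\omega t}I(|h|),
\]
where
\[
I(\ell):=\int_0^t\tau^{-5/8}
\min\big\{(t-\tau)^{-7/8},\ \ell\,(t-\tau)^{-9/8}\big\}\,d\tau .
\]
For $\tau<t/2$, bound the minimum by the geometric mean
$\ell^{1/2}(t-\tau)^{-1}$. For $\tau>t/2$, bound $\tau^{-5/8}$ by $Ct^{-5/8}$
and use
$\int_0^\infty\min\{\sigma^{-7/8},\ell\sigma^{-9/8}\}\,d\sigma=16\,\ell^{1/2}$.
This gives $I(\ell)\le C\ell^{1/2}t^{-5/8}$, and so
$\|v(t)\|_{9/2}\le Ct^{-5/8}e^{-\omega t}$.
\end{proof}

\begin{lemma}\label{nonlinear}
$N$ is a $C^\infty$-map from a ball about $0$ in $\EE$ into $\FF$, with
$N(0)=0$ and $DN(0)=0$.
\end{lemma}

\begin{proof}
The continuous functions on $\T\times(0,\infty)$ with finite norm
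\[
\|g\|_\BB:=\sup_{t>0}\big(\|g(t)\|_0+t^{1/8}\|g(t)\|_{1/2}\big)
\]
form a Banach algebra $\BB$ without unit, by the product rule for H\"older
norms. By interpolation, every $u\in\EE$ is continuous in $t$ with values in
$C^4(\T)$ and satisfies
\[
t^{1/8}\|u(t)\|_{5/2}+t^{1/2}\|u(t)\|_4\le Ce^{-\omega t}\|u\|_\EE .
\]
So $u\mapsto Ju$ and $u\mapsto t^{1/2}e^{\omega t}\,T_iu$ are bounded linear
maps from $\EE$ to $\BB^6$ and to $\BB$. Insert $Ju$ into the power series of
the $b_i$, which have no constant term. This represents
$u\mapsto t^{1/2}e^{\omega t}N(u)\in\BB$ near $0$ by a convergent power series
that starts with quadratic terms. The lemma follows, because
$\|g\|_\FF\le\|t^{1/2}e^{\omega t}g\|_\BB$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent(i) \emph{Reduction to graphs.}
Composition with a fixed M\"obius transformation or a fixed reparametrization
preserves flow lines and is continuous in $C^2$. We may thus assume that
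$\Sigma=\T$ and $F^*=\theta_0$. If $F_0$ is $C^2$-close to $\theta_0$, then
$F_0=X(\chi,\rho)$, where $\rho$ is $C^2$-small and $\chi:\T\to\T$ is
$C^2$-close to the identity, hence a diffeomorphism. So
\[
F_0=\theta_{u_0}\circ\chi\qquad\text{with}\quad
u_0:=\rho\circ\chi^{-1}\in C^\infty(\T),
\]
and we can make $\|u_0\|_2$ as small as we wish by shrinking $W$.

\medskip
\noindent(ii) \emph{Solution of \eqref{gauged}.}
By Lemmas \ref{linear} and \ref{nonlinear}, the map
$(\varphi,u)\mapsto u-\mathcal S(\varphi,N(u))$ is smooth near the origin of
$C^2(\T)\times\EE$. At the origin it vanishes, and its derivative in $u$ is
the identity. The implicit function theorem gives arbitrarily small
$\varepsilon,\delta>0$ such that, for $\|\varphi\|_2<\varepsilon$, the equation
\begin{equation}\label{integral}
u=\mathcal S(\varphi,N(u))
\end{equation}
has exactly one solution $u=U(\varphi)$ with $\|u\|_\EE<\delta$, and $U$ is of
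class $C^\infty$. We take $\delta$ so small that $Ju$ stays in a compact set
on which Lemma \ref{graph} applies. Then we choose $W$ so that
$\|u_0\|_2<\varepsilon$, and put $u:=U(u_0)$.

Translations in $x$ are isometries of $C^2(\T)$ and $\EE$, and they commute
with $\mathcal S$ and $N$. Uniqueness therefore gives
\[
u(\cdot+h,\cdot)=U\big(u_0(\cdot+h)\big)\qquad\text{for all }h\in\R^2 .
\]
Since $u_0$ is smooth, the right-hand side is a $C^\infty$-function of $h$
with values in $\EE$. Point evaluations are continuous on $\EE$, so its
derivatives at $h=0$ are the spatial derivatives $\partial^\gamma u$. These
thus exist and belong to $\EE$. In particular,
\begin{equation}\label{decay}
\|u(t)\|_k\le C_k\,e^{-\omega t}\qquad\text{for all }t>0
\text{ and }k\in\mathbb N .
\end{equation}
On each Fourier coefficient, \eqref{integral} is the variation of constants
formula for an ordinary differential equation. Hence
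\[
u(t)=u_0+\int_0^t\big(N(u)-(L+P)u\big)\,d\tau ,
\]
and the integrand is bounded and continuous in every $C^k(\T)$. So
$u(t)\to u_0$ smoothly as $t\to0$. Differentiating this identity repeatedly
shows that $u$ is smooth on $\T\times[0,\infty)$ and solves
\eqref{semilinear}, that is, \eqref{gauged}.

\medskip
\noindent(iii) \emph{Return to the MIWF.}
Define diffeomorphisms $\Psi_t$ of $\T$ and $R_t$ of $\Sph^3$, for $t\ge0$, by
\[
\partial_t\Psi_t=Z'_{u(t)}\circ\Psi_t,\quad\Psi_0=\chi,
\qquad\qquad
\partial_tR_t=-Y_{u(t)}\circ R_t,\quad R_0=\operatorname{id}.
\]
By Lemma \ref{conformal}, $R_t\in\Mob$. Put
\begin{equation}\label{solution}
G_t:=\theta_{u(t)}\circ\Psi_t,\qquad F_t:=R_t^{-1}\circ G_t .
\end{equation}
At $t=0$ this is the given immersion $F_0$. By \eqref{gauged} and
\eqref{split},
\[
\partial_tG_t=\big([Z_u]\,\partial_r+d\theta_u(Z_u')\big)\circ\Psi_t
=Z_u\circ\Psi_t=V(G_t)-Y_u\circ G_t .
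\]
On the other hand, $G_t=R_t\circ F_t$ gives
$\partial_tG_t=dR_t(\partial_tF_t)-Y_u\circ G_t$. Comparing the two and using
\eqref{covariance}, we find
\[
dR_t(\partial_tF_t)=V(R_t\circ F_t)=dR_t(V(F_t)).
\]
So $\{F_t\}_{t\ge0}$ is a smooth, global, umbilic-free solution of
\eqref{MIWF}. It is the flow line starting in $F_0$.

\medskip
\noindent(iv) \emph{Convergence.}
The fields $Y_u$ and $Z_u'$ depend smoothly on $Pu$ and on the derivatives of
$u$ of order at most four, and they vanish for $u=0$. By \eqref{decay} they
are $O(e^{-\omega t})$ in every $C^k$.

Suppose that diffeomorphisms $\phi_t$ of a closed manifold satisfy
$\partial_t\phi_t=\xi_t\circ\phi_t$ for vector fields $\xi_t$ with this decay.
Since $e^{-\omega t}$ is integrable, Gronwall's lemma bounds $d\phi_t$,
$(d\phi_t)^{-1}$ and, inductively, all higher derivatives of $\phi_t$,
uniformly in $t$. Thus $\phi_t$ and $\phi_t^{-1}$ are bounded in every $C^k$.
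Then $\partial_t\phi_t=\xi_t\circ\phi_t$ and
$\partial_t(\phi_t^{-1})=-d(\phi_t^{-1})(\xi_t)$ are $O(e^{-\omega t})$ in
every $C^k$. So $\phi_t$ and $\phi_t^{-1}$ converge at this rate to mutually
inverse diffeomorphisms.

Hence $\Psi_t\to\Psi_\infty$, $R_t^{-1}\to M_\infty$ and
$\theta_{u(t)}\to\theta_0$, all at the rate $e^{-\omega t}$ in every $C^k$.
The diffeomorphism $M_\infty$ is conformal, being a $C^1$-limit of conformal
maps. By \eqref{solution}, $F_t$ converges at the same rate to
\[
F_\infty:=M_\infty\circ\theta_0\circ\Psi_\infty ,
\]
which is a smooth diffeomorphism from $\T$ onto $M_\infty(\CC)$. \qed

\begin{remark}\leavevmode
\begin{itemize}
\item[1)] The space $C^2$ in Theorem \ref{main} cannot be replaced by
$C^{1,\alpha}$ with $\alpha<1$. A quadratic polynomial, cut off outside a
small disc, is small in $C^{1,\alpha}$ and can have any prescribed Hessian at
the center. Its graph can thus have an umbilic point, where \eqref{MIWF} is
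undefined.
\item[2)] The theorem fails for $\omega>1$. The tori $\{r=\text{const}\}$ have
$H=2\tan2r$ and $|A^0|^2=2/\cos^22r$, so they move by
$\dot r=-\frac14\sin4r$. This also confirms the constant in
$L=\frac18(\Delta_{\theta_0}+2)(\Delta_{\theta_0}+4)$. In \cite{Jakob.global}
it appears as $\frac14$, which affects only the value of the rate.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B.~Angenent, Nonlinear analytic semiflows,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{BT} W.-J.~Beyn, V.~Th\"ummler, Freezing solutions of equivariant
evolution equations, \emph{SIAM J. Appl. Dyn. Syst.} 3 (2004), 85--116.

\bibitem{DPG} G.~Da Prato, P.~Grisvard, \'Equations d'\'evolution abstraites
non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} 120 (1979),
329--396.

\bibitem{DeTurck} D.~DeTurck, Deforming metrics in the direction of their
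Ricci tensors, \emph{J. Differential Geom.} 18 (1983), 157--162.

\bibitem{EMS} J.~Escher, U.~F.~Mayer, G.~Simonett, The surface diffusion flow
for immersed hypersurfaces, \emph{SIAM J. Math. Anal.} 29 (1998), 1419--1433.

\bibitem{HZ} W.~He, Y.~Zeng, The Calabi flow with rough initial data,
arXiv:1701.06943.

\bibitem{Jakob.short} R.~Jakob, Short-time existence of the M\"obius-invariant
Willmore flow, \emph{J. Geom. Anal.} 28 (2018), 1151--1181.

\bibitem{Jakob.global} R.~Jakob, Global existence and full convergence of the
M\"obius-invariant Willmore flow in the $3$-sphere, arXiv:2101.00471.

\bibitem{KL} H.~Koch, T.~Lamm, Geometric flows with rough initial data,
\emph{Asian J. Math.} 16 (2012), 209--235.

\bibitem{MW} B.-V.~Matioc, Ch.~Walker, Linearized stability of non-isolated
equilibria of quasilinear parabolic problems in interpolation spaces,
arXiv:2603.03833.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett, R.~Zacher, On convergence of solutions
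to equilibria for quasilinear parabolic problems,
\emph{J. Differential Equations} 246 (2009), 3902--3931.

\bibitem{RKML} C.~W.~Rowley, I.~G.~Kevrekidis, J.~E.~Marsden, K.~Lust,
Reduction and reconstruction for self-similar dynamical systems,
\emph{Nonlinearity} 16 (2003), 1257--1275.

\bibitem{Simonett} G.~Simonett, The Willmore flow near spheres,
\emph{Differential Integral Equations} 14 (2001), 1005--1014.

\bibitem{Stannat} W.~Stannat, Stability of travelling waves in stochastic
Nagumo equations, arXiv:1301.6378.

\bibitem{Weiner} J.~L.~Weiner, On a problem of Chen, Willmore, et al.,
\emph{Indiana Univ. Math. J.} 27 (1978), 19--35.

\end{thebibliography}

\end{document}
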